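\documentclass[a4paper,twocolumn,pra,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Temperature profile and critical heat current of the superfluid/normal-fluid interface of liquid $^4$He in gravity: Hartree theory without a gradient expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravity-induced interface of liquid $^4$He under a vertical heat current $Q$ is studied within the Hartree approximation of model $F$. We keep the full space dependence of the Green function, which turns the heat-transport equation into a nonlocal equation with a positive kernel. On the superfluid side we solve it in closed form. The temperature profile, flat in previous calculations, has a tail proportional to $\sinh(\pi\kappa)/z^4$, where $z$ is the altitude above the interface and $\kappa$ is a dimensionless heat current. The thermal resistivity decays as $z^{-5}$. In a tall cell the fluctuation spectrum is given by the zeros of the Bessel function $J_{1+i\kappa}$. We show that for each direction of the heat flow there is a unique critical current beyond which the state with a single condensate cannot be stationary. For a real kinetic coefficient the threshold is $\kappa_c=3.295$. The transition there is continuous, contrary to the expectation of a first-order transition, and we calculate the temperature drop that sets in above it.
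\end{abstract}

\maketitle

\section{Introduction}
Hydrostatic pressure makes the superfluid transition temperature of $^4$He increase with the altitude $z$, at the rate $\partial T_\lambda/\partial z=1.273\,\mu$K/cm \cite{Al68}. A cell held close to $T_\lambda$ therefore contains superfluid above normal fluid. A vertical heat current $Q$ is conducted in the lower part, is carried by counterflow in the upper part, and is converted in the interface between them.

The standard description is model $F$ \cite{HH77}. Onuki \cite{On83} and Weichman and Miller \cite{WM00} solved its mean-field equations for the interface, and Yabunaka and Onuki \cite{YO10} simulated it in three dimensions. Weichman \cite{We06} added noise at linear order. He found power-law tails in the order parameter and in the temperature variance, and suggested that nonlinear terms produce such a tail in the mean temperature as well.

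A self-consistent treatment of the fluctuations is due to Haussmann. It uses the Hartree approximation, first for states with $\langle\psi\rangle=0$ \cite{Ha99} and then for the interface with $\langle\psi\rangle\neq0$ \cite{Ha11}. Following Ref.~\cite{Ha11} we call the latter state the \emph{first-type} solution. In that work the Green function is evaluated for locally linear profiles \cite{HD92}, a local renormalization group (RG) is applied, and the equations are integrated numerically for $-70\le Q\le160\,$nW/cm$^2$. The resulting temperature is flat in the superfluid. Outside this interval the iteration fails. A physical instability with a first-order transition near $Q_0\approx70\,$nW/cm$^2$ is conjectured, but neither its mechanism nor its threshold is derived.

Hartree equations have been solved without a local approximation for walls and films in equilibrium \cite{BM77,DR15}. Recent simulations of model $F$ concern the bulk critical dynamics \cite{Ch26}. We know of no nonlocal solution for the interface under a heat current.

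Here we remove the local approximation and obtain three results, all nonlinear in $Q$. The first is the temperature profile on the superfluid side, Eqs.~\eqref{tail} and \eqref{cell}. The second is the critical heat current, Eqs.~\eqref{window} and \eqref{kc}. The third is the continuous onset of the resistive state, Eq.~\eqref{drop}. They are the leading terms of an asymptotic expansion for distances large compared with the interface thickness, and they do not depend on the inner structure of the interface.

In Sec.~\ref{S2} we state the model. In Sec.~\ref{S3} we derive the nonlocal equations and their form far from the interface. Section~\ref{S4} contains the temperature profile, and Sec.~\ref{S5} the instability. The scope of the results is discussed in Sec.~\ref{S6}.

\section{Model and approximation}\label{S2}
We work in $d=3$ with the Hartree equations of Sec.~II of Ref.~\cite{Ha11}. They are exact for an order parameter with infinitely many components \cite{Ha99}, and we apply no RG improvement. The order parameter obeys
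\begin{equation}
\partial_t\psi=-\Gamma_0(r_1-\nabla^2)\psi+i\Omega\psi+\theta_\psi ,
\label{lang}
\end{equation}
where $\langle\theta_\psi\theta_\psi^*\rangle=4\Gamma_0'\,\delta(\mathbf r-\mathbf r')\delta(t-t')$ and
\begin{equation}
\Omega=g_0\frac{T-T_0}{T_\lambda},\qquad
\Gamma_0=\Gamma_0'+i\Gamma_0''=|\Gamma_0|e^{i\vartheta},
\end{equation}
with $|\vartheta|<\pi/2$. In a stationary state we choose the reference temperature $T_0$ so that $\langle\psi\rangle=\phi(z)$ is time independent. We place the origin where $T_\lambda(z)=T_0$.

The fields $r_1(z)$ and $\Omega(z)$ are determined by the density $n_\mathrm{s}=\langle|\psi|^2\rangle$, with its critical value subtracted, and by the current $j_\mathrm{s}=\langle\im\psi^*\partial_z\psi\rangle$. Equations (2.16) and (2.19)--(2.21) of Ref.~\cite{Ha11} read
\begin{align}
n_\mathrm{s}&=bz+\frac{r_1}{4u_0}-\frac{\chi_0\gamma_0}{2u_0g_0}\,\Omega ,\label{dens}\\
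j&\equiv\frac{Q}{g_0k_\mathrm{B}T_\lambda}=-\frac{\lambda_0}{g_0^2}\,\Omega'-j_\mathrm{s}.\label{heat}
\end{align}
Here $u_0,\chi_0,\gamma_0,g_0,\lambda_0$ are the usual constants of model $F$, and $b=\chi_0\gamma_0(\partial T_\lambda/\partial z)/2u_0T_\lambda$. A prime on a function denotes its derivative. Positive $Q$ flows upward. Since $bz$ is the bulk superfluid density, the natural dimensionless heat current is
\begin{equation}
\kappa=\frac{j}{b}=\frac{Q}{g_0k_\mathrm{B}T_\lambda b}.
\end{equation}

The cell occupies $-L_1\le z\le L$, with $L_1$ at most of order $L$. At the walls we impose $\partial_z\psi=0$, as in the mirrored cell of Ref.~\cite{Ha11}. An unbounded superfluid, $L=\infty$, is also considered.

By a first-type state we mean a stationary solution with the following properties. The function $\phi$ has no zeros and decays into the normal fluid. Outside an interface of thickness $\ell$ and a thin layer at the upper wall, it carries the superfluid density and the whole current:
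\begin{equation}
|\phi|^2\simeq bz,\qquad \im\phi^*\phi'\simeq-j\qquad(z\gg\ell).
\label{first}
\end{equation}

\section{Nonlocal theory of the heat transport}\label{S3}
\subsection{Green function}
The average of Eq.~\eqref{lang} is
\begin{equation}
H\phi=0,\qquad H=-\partial_z^2+U,\qquad U=r_1-i\Omega/\Gamma_0 .
\end{equation}
The fluctuation $\delta\psi=\psi-\phi$ evolves with the same operator. Let $P(z,z';t)$ be the kernel of $\exp(-\Gamma_0Ht)$, which is symmetric in $z$ and $z'$. The integration over the horizontal wave vector $\mathbf k$ gives
\[
4\Gamma_0'\int\frac{d^2k}{(2\pi)^2}\,e^{-2\Gamma_0'k^2t}=\frac1{2\pi t}.
\]
Thus $n_\mathrm{s}=|\phi|^2+n_\mathrm{f}$ and $j_\mathrm{s}=\im\phi^*\phi'+j_\mathrm{f}$, where
\begin{align}
n_\mathrm{f}&=\int_0^\infty\!\frac{dt}{2\pi t}\Bigl[\int dz'\,|P|^2-(8\pi\Gamma_0't)^{-1/2}\Bigr],\label{nf}\\
j_\mathrm{f}&=\int_0^\infty\!\frac{dt}{2\pi t}\int dz'\,\im P^*\partial_zP .\label{jf}
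\end{align}
These formulas replace the local expressions (2.23) and (2.24) of Ref.~\cite{Ha11}.

A stationary Green function exists only if no eigenvalue $E$ of $H$ has $\re\Gamma_0E<0$. For finite $L$ the zero mode $\phi$ produces the familiar logarithm of a film, $n_\mathrm{f}\sim L^{-1}\ln(W/L)$, where $W\gg L$ is the width of the cell. We take this term to be small compared with $bL$.

\subsection{Heat-transport equation}
By symmetry, $[\partial_z^2-U(z)]P=[\partial_{z'}^2-U(z')]P$. We multiply by $P^*$, take the imaginary part, and integrate over $z'$. With Eq.~\eqref{jf} this gives
\begin{align}
j_\mathrm{f}'(z)&=\int dz'\,M(z,z')\,\im[U(z)-U(z')],\label{divf}\\
M(z,z')&=\int_0^\infty\frac{dt}{2\pi t}\,|P(z,z';t)|^2 .
\end{align}
The kernel $M$ is positive and symmetric. It behaves as $(z-z')^{-2}$ at short distances, so that Eq.~\eqref{divf} is a principal value. For the condensate we have
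\begin{equation}
(\im\phi^*\phi')'=|\phi|^2\,\im U,\qquad \im U=-\frac{\cos\vartheta}{|\Gamma_0|}\,\Omega .
\label{divc}
\end{equation}
The derivative of Eq.~\eqref{heat} now becomes
\begin{equation}
\frac{\lambda_0|\Gamma_0|}{g_0^2\cos\vartheta}\,\Omega''
=|\phi|^2\Omega+\int dz'\,M(z,z')\,[\Omega(z)-\Omega(z')].
\label{master}
\end{equation}
This equation is exact within the Hartree theory for every $Q$. For constant $r_1>0$ and small, slowly varying $\Omega$, Eq.~\eqref{divf} reduces to $j_\mathrm{f}=\Omega'/(16\pi\Gamma_0'r_1^{1/2})$. This is Eq.~(2.24) of Ref.~\cite{Ha11} at $X=0$.

Integrating Eq.~\eqref{divc} across the interface and using Eq.~\eqref{first}, we obtain the sum rule
\begin{equation}
\int_{\text{interface}}dz\,|\phi|^2\,\Omega=\frac{|\Gamma_0|\,j}{\cos\vartheta}.
\label{sum}
\end{equation}
In the layer at the upper wall the condensate current returns to zero. That layer therefore gives the same integral with the opposite sign.

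\subsection{Order parameter far from the interface}
By Eq.~\eqref{first} the phase gradient of $\phi$ is $-\kappa/z$. Up to a constant phase,
\begin{equation}
\phi\simeq b^{1/2}z^{1/2-i\kappa},\qquad
U=\frac{\phi''}{\phi}\simeq-\frac{1/4+\kappa^2}{z^2}.
\label{outer}
\end{equation}
At $\kappa=0$ this is the potential that Bray and Moore found near a wall \cite{BM77}.

The potential is scale invariant, so Eqs.~\eqref{nf} and \eqref{jf} give $n_\mathrm{f}\propto z^{-1}$ and $j_\mathrm{f}\propto z^{-2}$. Moreover $r_1\propto z^{-2}$, and we shall find $\Omega\propto z^{-4}$. Every term of Eqs.~\eqref{dens} and \eqref{heat} that is omitted in Eq.~\eqref{first} is therefore of relative order $z^{-2}$ or smaller. This confirms the consistency of the expansion. We take $\ell$ to be the distance beyond which these terms are small.

Equation~\eqref{outer} also shows why a local approximation fails. The curvature neglected in Ref.~\cite{Ha11} is measured by $r_1''/r_1^2=-24/(1+4\kappa^2)$. This ratio does not decrease with the distance from the interface.

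\subsection{Matching of the fluctuations}\label{S3D}
We write a solution of $H\,\delta\psi=E\,\delta\psi$ as $\delta\psi=\phi v$. Then $-(\phi^2v')'=E\phi^2v$ holds exactly, with $v'=0$ at the walls. Starting from the bottom wall,
\begin{equation}
v(z)=1-E\int_{-L_1}^z\!dz_1\int_{-L_1}^{z_1}\!dz_2\,
\frac{\phi(z_2)^2}{\phi(z_1)^2}\,v(z_2).
\label{volt}
\end{equation}
The ratio in this equation is bounded. The $m$th iterate is therefore bounded by $(\mathrm{const}\,|E|L^2)^m/(2m)!$.

Now let $L\to\infty$ at fixed $z_1/L$, $z_2/L$, and $EL^2$. The ratio tends to $(z_2/z_1)^{1-2i\kappa}$ for $z_2>0$ and to zero for $z_2<0$. By dominated convergence the thin layers drop out of every term. The limit is the power-series solution for the profile \eqref{outer}. Thus $v$ is constant across the interface, and the second solution $v\propto z^{2i\kappa}$ is absent.

With $x=z/L$, $v=u^*$, and $E=\Lambda^*/L^2$, the limiting problem is
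\begin{equation}
u''+\frac{1+2i\kappa}{x}\,u'+\Lambda u=0,\quad u(0)=1,\quad u'(1)=0 .
\label{bessel}
\end{equation}
Its solution is $u\propto x^{-i\kappa}J_{i\kappa}(\Lambda^{1/2}x)$. Apart from the zero mode, the eigenvalues are
\begin{equation}
\Lambda_s=\beta_s^2,\qquad J_{1+i\kappa}(\beta_s)=0,\qquad s=1,2,\ldots
\label{spec}
\end{equation}
The iteration converges locally uniformly in $\Lambda$. By Hurwitz's theorem, Eq.~\eqref{spec} gives the limits of all eigenvalues of $H$ that are of order $L^{-2}$. Lommel's integral gives the norms of the eigenfunctions $u_s$,
\begin{equation}
\int_0^1dx\,x^{1+2i\kappa}u_s^2=\tfrac12u_s(1)^2 .
\label{norm}
\end{equation}

\section{Results on the superfluid side}\label{S4}
\subsection{Temperature profile}
We write $P=\phi(z)\phi(z')\,p(z,z';t)$, so that
\begin{equation}
\partial_tp=\Gamma_0\,\phi^{-2}\partial_z(\phi^2\partial_zp),\qquad\int dz\,\phi^2p=1 .
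\end{equation}
For $z\gg\ell$ the times that matter in $M$ are $t\sim z^2/|\Gamma_0|$. By Sec.~\ref{S3D}, $p$ is then independent of $z'$ across the interface. For $L=\infty$ the regular solution with a source at the origin is
\begin{equation}
p(z,0;t)=\frac{2\exp(-z^2/4\Gamma_0t)}{b\,\Gamma(1-i\kappa)\,(4\Gamma_0t)^{1-i\kappa}},
\end{equation}
as one verifies by substitution. We use $|\Gamma(1-i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$ and $|\Gamma_0^{-i\kappa}|=e^{\vartheta\kappa}$ and obtain
\begin{equation}
m(z)\equiv\int_0^\infty\!\frac{dt}{2\pi t}\,|p(z,0;t)|^2
=\frac{e^{-2\vartheta\kappa}\sinh\pi\kappa}{2\pi^2\kappa\,b^2\cos^2\!\vartheta\;z^4}.
\end{equation}

Next we split the integral in Eq.~\eqref{master} at a point $z_1$ with $\ell\ll z_1\ll z$. For $z'<z_1$ the kernel factorizes,
\[
M(z,z')\simeq|\phi(z)|^2\,m(z)\,|\phi(z')|^2 .
\]
By the sum rule \eqref{sum}, this part equals $-|\phi(z)|^2m(z)|\Gamma_0|j/\cos\vartheta$. It has to be balanced by the term $|\phi|^2\Omega$. Hence $\Omega=m(z)|\Gamma_0|j/\cos\vartheta$, or
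\begin{equation}
\boxed{\,T(z)-T_0\simeq\frac{T_\lambda|\Gamma_0|}{2\pi^2g_0b\cos^3\!\vartheta}\,
\frac{e^{-2\vartheta\kappa}\sinh\pi\kappa}{z^4}\,}
\label{tail}
\end{equation}

The terms that we kept in Eq.~\eqref{master} are of order $z^{-3}$, and the others are smaller. The left-hand side is of order $z^{-6}$. The region $z'\sim z$ and the term with $\Omega(z)$ in the integral contribute $O(z^{-5})$. The region $z_1<z'\ll z$ contributes $O(z^{-3}z_1^{-2})$.

Equation~\eqref{tail} contains neither $\lambda_0$ nor any parameter of the inner interface. It is a power law in the mean temperature, of the kind anticipated in Ref.~\cite{We06}.

\subsection{Thermal resistivity}
The local resistivity $\rho_\mathrm{T}=-T'/Q$ is
\begin{equation}
\rho_\mathrm{T}(z)\simeq\frac{2|\Gamma_0|}{\pi g_0^2k_\mathrm{B}b^2\cos^3\!\vartheta\;z^5}\;
e^{-2\vartheta\kappa}\,\frac{\sinh\pi\kappa}{\pi\kappa}.
\end{equation}
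It is positive already in linear response, and it grows exponentially at large $|\kappa|$. Its origin is the fluctuation current, which follows from Eq.~\eqref{divf}:
\begin{equation}
j_\mathrm{f}\simeq-\frac{e^{-2\vartheta\kappa}\sinh\pi\kappa}{4\pi^2\cos^2\!\vartheta\;z^2}.
\label{jtail}
\end{equation}
As $j_\mathrm{f}$ decays, the condensate must take over the current, and by Eq.~\eqref{divc} this requires $T\ne T_0$. In the local approximation $j_\mathrm{f}$ is proportional to $T'$, so the effect is lost.

For $\vartheta=0$ we can check Eq.~\eqref{jtail} without using the sum rule. With $\tau=\Gamma_0t$ the propagator of the potential \eqref{outer} is
\[
P=\frac{(zz')^{1/2}}{2\tau}\,e^{-(z^2+z'^2)/4\tau}\,I_{-i\kappa}(zz'/2\tau).
\]
The Wronskian of $I_{\pm i\kappa}$ gives
\[
\im P^*\partial_zP=-\frac{\sinh\pi\kappa}{\pi}\,\frac{z'}{4\tau^2}\,e^{-(z^2+z'^2)/2\tau}.
\]
The two elementary integrals in Eq.~\eqref{jf} then reproduce Eq.~\eqref{jtail}.

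\subsection{Cell of finite height}
For finite $L$ the upper wall is a second source in Eq.~\eqref{master}, of opposite sign. We expand $p$ in the modes of Sec.~\ref{S3D} and use Eq.~\eqref{norm}. This gives $|p|=2|\Pi|/bL^2$ with
\begin{equation}
\Pi(x,x')=1+i\kappa+\sum_s\frac{u_s(x)u_s(x')}{u_s(1)^2}\,e^{-\Gamma_0^*\Lambda_st/L^2}.
\end{equation}
The same balance as before yields the profile throughout the superfluid, outside the two thin layers:
\begin{align}
T(z)-T_0\simeq{}&\frac{2T_\lambda|\Gamma_0|\,\kappa}{\pi g_0bL^4\cos\vartheta}\nonumber\\
&\times\int_0^\infty\frac{dt}{t}\bigl[\,|\Pi(x,0)|^2-|\Pi(x,1)|^2\bigr].
\label{cell}
\end{align}
The film logarithm cancels between the two terms. For $z\ll L$ we recover Eq.~\eqref{tail}. The integral converges as long as all modes $s\ge1$ are damped, and we now determine when this is the case.

\section{Stability and critical heat current}\label{S5}
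\subsection{Threshold}
The damping rate of the mode $s$ with horizontal wave vector $\mathbf k$ is
\begin{equation}
|\Gamma_0|\,|\beta_s|^2L^{-2}\cos(2\arg\beta_s-\vartheta)+\Gamma_0'k^2 .
\label{rate}
\end{equation}
We choose $\re\beta_s>0$. Reversing $\kappa$ conjugates $\beta_s$. For $\kappa\ge0$ we define
\begin{equation}
\alpha(\kappa)=2\max_s\,\arg\beta_s(\kappa).
\end{equation}
In Sec.~\ref{S5B} we prove that \emph{$\alpha$ increases continuously and strictly from $0$ to $\pi$ as $\kappa$ goes from $0$ to $\infty$}. The equation $\alpha(\kappa_c)=\pi/2+\vartheta$ therefore has exactly one solution $\kappa_c(\vartheta)$. All rates \eqref{rate} are positive if and only if
\begin{equation}
\boxed{\,-\kappa_c(-\vartheta)<\frac{Q}{g_0k_\mathrm{B}T_\lambda b}<\kappa_c(\vartheta)\,}
\label{window}
\end{equation}

Beyond either end of this interval, $H$ has a growing mode once $L$ is large enough. The integral \eqref{nf} then diverges, and no stationary first-type state exists, whatever the structure of the interface. The limits do not depend on $L$. For $\Gamma_0''>0$, downward heat flow has the smaller critical current.

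The instability requires the upper wall. Without it the outer spectrum is the continuum $E\ge0$, and the fluctuations are only amplified by the finite factor in Eq.~\eqref{jtail}. The stability test of Ref.~\cite{Ha11} could not detect the instability. It perturbs $\langle\psi\rangle$ and $T$, while its local Green function contains no modes on the scale of the cell.

\subsection{Zeros of the Bessel function}\label{S5B}
Let $\mu=1+i\kappa$ with $\kappa>0$, and let $\beta\neq0$ be a zero of $J_\mu$.

\emph{(a) Location.} We use the recurrence relation as an eigenvalue problem \cite{GZ73}. The numbers $f_m=J_{\mu+m}(\beta)$ obey $f_0=0$ and $\beta(f_{m-1}+f_{m+1})=2(\mu+m)f_m$. Multiplying by $f_m^*$ and summing over $m\ge1$ gives
\begin{equation}
\beta\;\re\sum_mf_m^*f_{m+1}=\sum_m(\mu+m)|f_m|^2 .
\end{equation}
The real factor on the left is smaller in modulus than $\sum|f_m|^2$. Hence $\re\beta\ne0$, and with $\re\beta>0$ we find
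\begin{equation}
\re\beta>2,\qquad\im\beta>\kappa .
\label{loc}
\end{equation}
The zeros are simple. For $s\to\infty$ they satisfy $\beta_s=(s+\mu/2-1/4)\pi+o(1)$, locally uniformly in $\mu$ \cite{Wa44}. They are thus the analytic continuations of the real zeros of $J_1$, and $\arg\beta_s\to0$. It follows that the maximum in $\alpha$ is attained, that $\alpha$ is continuous, and that $\alpha(0)=0$ and $\alpha<\pi$.

\emph{(b) Monotonicity.} Watson's formula for the derivative of a zero with respect to a real order (Ref.~\cite{Wa44}, Sec.~15.6) extends analytically by Eq.~\eqref{loc}. It reads
\begin{equation}
\frac{d\ln\beta}{d\kappa}=iF,\quad F=2\int_0^\infty\!dt\,K_0(2\beta\sinh t)\,e^{-2\mu t}.
\label{watson}
\end{equation}
With $K_0(y)=\int_0^\infty dw\,e^{-y\cosh w}$ we have $F=2\int_0^\infty dw\,G(\beta\cosh w)$, where
\begin{equation}
G(a)=\int_0^\infty dt\,e^{-h(t)},\qquad h=2a\sinh t+2\mu t .
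\end{equation}
The arguments satisfy $\re a>0$ and $\im a>\kappa$.

Consider the path from $t=0$ along which $h$ is real and increasing. At a saddle point we continue along any ascending branch. The path starts in the direction $1/(a+\mu)$, into the half strip $\re t>0$, $-\pi<\im t<0$. On the three sides of this strip,
\begin{align*}
\tfrac12\im h(y)&=\im a\,\sinh y+\kappa y>0,\\
\tfrac12\im h(-iy)&=-\re a\,\sin y-y<0\qquad(y\le\pi),\\
\tfrac12\im h(y-i\pi)&=-\im a\,\sinh y+\kappa y-\pi<0
\end{align*}
for $y>0$. The path therefore cannot leave the strip, and it runs to infinity with $\im t\to-\arg a$.

We deform the contour onto this path and integrate by parts, which gives $G=\int_0^\infty dh\,e^{-h}\,t(h)$. Thus $G$ is an average of points of the strip, so $\re G>0$ and $\im G<0$. The same signs hold for $F$. By Eq.~\eqref{watson}, both $\arg\beta_s$ and $|\beta_s|$ increase strictly with $\kappa$, and so does $\alpha$.

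\emph{(c) Limit.} Suppose that $\alpha\le\alpha_0<\pi$ for all $\kappa$. The product formula for $J_\mu$ gives $\sum_s\Lambda_s^{-1}=1/[4(\mu+1)]$ \cite{Wa44}. All terms lie in a sector of opening $\alpha_0$, so $\sum_s|\Lambda_s|^{-1}\le\mathrm{const}/\kappa$. In the sector $\alpha_0<\arg w<\pi$ we define
\begin{equation}
q(w)=\frac2\kappa\sum_s\frac{\kappa^2w}{\kappa^2w-\Lambda_s}.
\end{equation}
Every term has a negative imaginary part. On closed subsectors $|q|\le\mathrm{const}\,|w|$, uniformly in $\kappa$.

The sum is a logarithmic derivative of the product formula, and Bessel's equation becomes
\begin{equation}
(2/\kappa)\,wq'+q^2+2(\mu/\kappa)\,q+w=0 .
\end{equation}
By Montel's theorem, $q$ converges along a sequence $\kappa\to\infty$. The limit solves $q^2+2iq+w=0$ and vanishes as $w\to0$, so it equals $i[(1+w)^{1/2}-1]$. Its imaginary part is positive for large $|w|$, which is a contradiction. Hence $\alpha\to\pi$, and the proof is complete.

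\subsection{Value of the critical current}
We now take $\vartheta=0$ and first show that only $s=1$ matters. Let $s\ge2$. By (b), $|\beta_s|$ exceeds the second positive zero of $J_1$, which is larger than $7.01$. As long as $\arg\beta_s\le\pi/4$, we have $\re\beta_s\ge y\equiv7.01\cos(\arg\beta_s)\ge4.95$. Using $\sinh t\ge t$ in Eq.~\eqref{watson},
\begin{equation}
|F|\le\frac{\arccos(1/y)}{(y^2-1)^{1/2}}<\frac{1.46}{y}.
\end{equation}
Integration gives $\sin(\arg\beta_s)<0.209\,\kappa$. For $\kappa\le3.3$ this is below $\sin(\pi/4)$, so these modes remain damped.

For the remaining mode we use the series solution of Eq.~\eqref{bessel},
\begin{equation}
u=\sum_{m\ge0}c_mx^{2m},\quad c_0=1,\quad c_m=\frac{-\Lambda\,c_{m-1}}{4m(m+i\kappa)}.
\label{series}
\end{equation}
The eigenvalue condition is $S\equiv\sum mc_m=0$. Table~\ref{T1} lists the coefficients for $\kappa=3.295$ and $\Lambda=34.94\,i$. They give $|S|<3\times10^{-4}$ and
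\begin{align*}
u(1)&=0.0959+0.0510\,i,\qquad\partial_\Lambda S\simeq-u(1)/4,\\
\partial_\kappa S&=-i\sum_mmc_m\sum_{k=1}^m\frac1{k+i\kappa}=-0.350+0.154\,i .
\end{align*}
The Newton correction to $\Lambda$ is about $0.01$ in modulus, and $d\Lambda_1/d\kappa=-8.72+11.05\,i$. Therefore
\begin{equation}
\kappa_c(0)=3.295,\qquad\Lambda_1(\kappa_c)=34.9\,i .
\label{kc}
\end{equation}
For small $\vartheta$ it follows that $\kappa_c=3.295+4.0\,\vartheta+O(\vartheta^2)$.

\begin{table}[t]
\caption{Coefficients of the series \eqref{series} at threshold.}\label{T1}
\begin{tabular}{rrr|rrr}\hline\hline
$m$&$\re c_m$&$\im c_m$&$m$&$\re c_m$&$\im c_m$\\\hline
1&$-2.42741$&$-0.73669$&6&$-0.00952$&$-0.04817$\\
2&$1.91812$&$2.14074$&7&$-0.00638$&$0.00470$\\
3&$0.01496$&$-1.87808$&8&$0.00085$&$0.00052$\\
4&$-0.61484$&$0.49830$&9&$0.00002$&$-0.00010$\\
5&$0.22009$&$0.06978$&10&$-0.00001$&$0.00000$\\\hline\hline
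\end{tabular}
\end{table}

\subsection{Order of the transition}
We keep $\vartheta=0$ and take $\kappa>0$. The opposite direction follows by complex conjugation.

Above threshold the growing mode acquires a macroscopic weight. The Green function then contains two mutually incoherent fields $\psi_1$ and $\psi_2$, each obeying Eq.~\eqref{lang} without noise. On the scales $z\sim L$ and $t\sim L^2/\Gamma_0$, both $r_1$ and $\Omega$ are of order $L^{-2}$. Heat conduction and heat storage then change the current only by $O(L^{-3})$. To leading order, Eqs.~\eqref{dens} and \eqref{heat} become the constraints
\begin{equation}
|\psi_1|^2+|\psi_2|^2=bz,\qquad\sum_{a=1,2}\im\psi_a^*\psi_a'=-j .
\end{equation}
We put $\psi_2=u^*\psi_1$ and use $x=z/L$ and $\tau=\Gamma_0t/L^2$. The two constraints combine to
\[
\Bigl(\frac{\partial_x\psi_1}{\psi_1}\Bigr)^{\!*}=\frac{1/2+i\kappa}{x}-\frac{u^*u'}{1+|u|^2}.
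\]
In the equation for the ratio $u$, the fields $r_1$ and $\Omega$ cancel. We obtain
\begin{equation}
\partial_\tau u=u''+\frac{1+2i\kappa}{x}\,u'-\frac{2u^*u'^2}{1+|u|^2}.
\label{nl}
\end{equation}
As in Sec.~\ref{S3D}, $u$ is regular at $x=0$ and $u'(1)=0$.

Near threshold we insert $u=A(\tau)u_1(x)+O(A^3)$ and project with the weight $x^{1+2i\kappa}u_1$. The neutral mode $u=\mathrm{const}$ is not driven resonantly. It is a unitary mixing of $\psi_1$ and $\psi_2$, which leaves the Green function unchanged. With Eq.~\eqref{norm} and $y=x^2$ we find
\begin{align}
\frac{dA}{d\tau}&=-\Lambda_1A-B|A|^2A,\qquad B=\frac{8\,I}{u_1(1)^2},\\
I&=\int_0^1\frac{dy}{y}\,R(y),\qquad R=y^{i\kappa}|u_1|^2(y\,\partial_yu_1)^2 .
\end{align}

The function $R$ vanishes quadratically at both ends. Its values, obtained from Table~\ref{T1}, are listed in Table~\ref{T2}. The trapezoidal rule in $\ln y$ gives $I=(4.96+14.44\,i)\times10^{-3}$, and hence
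\begin{equation}
B=10.0+2.7\,i .
\end{equation}
Doubling the step, with either the even or the odd points, gives $\re B=10.2$ or $9.8$. The sign of $\re B$ is thus insensitive to the quadrature.

\begin{table}[t]
\caption{Values of $10^3R$ at $y=2^{-k/2}$. The points $k>16$ add up to $0.05-0.03\,i$.}\label{T2}
\begin{tabular}{rr|rr}\hline\hline
$k$&$10^3R$&$k$&$10^3R$\\\hline
1&$-0.90-0.83\,i$&9&$-7.93+3.06\,i$\\
2&$-8.57-1.61\,i$&10&$-0.44+4.75\,i$\\
3&$-20.79+13.25\,i$&11&$2.22+1.34\,i$\\
4&$-4.73+37.27\,i$&12&$1.14-0.76\,i$\\
5&$29.07+26.39\,i$&13&$-0.10-0.71\,i$\\
6&$31.07-8.87\,i$&14&$-0.35-0.11\,i$\\
7&$5.39-22.10\,i$&15&$-0.12+0.14\,i$\\
8&$-10.74-9.61\,i$&16&$0.04+0.09\,i$\\\hline\hline
\end{tabular}
\end{table}

Since $\re B>0$, the bifurcation is supercritical. The amplitude saturates at
\[
|A|^2=-\frac{\re\Lambda_1}{\re B}\simeq0.87\,(\kappa-\kappa_c).
\]
The transition is therefore continuous. By continuity this remains true for small $\vartheta$.

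The two fields rotate as $e^{i\omega_at}$, with $\omega_2-\omega_1\simeq34.9\,\Gamma_0/L^2$. Their currents have the divergences $-(\Omega-\omega_a)|\psi_a|^2/\Gamma_0$, which must add up to zero. Hence
\begin{equation}
\Omega(z)=\omega_1+(\omega_2-\omega_1)\frac{|u|^2}{1+|u|^2}.
\end{equation}
With $u_1(0)=1$ and $|u_1(1)|^2=0.012$, the temperature drop across the superfluid is
\begin{equation}
\Delta T\simeq30\,\frac{\Gamma_0T_\lambda}{g_0L^2}\,(\kappa-\kappa_c).
\label{drop}
\end{equation}
Its scale exceeds that of the profile \eqref{cell} by the large factor $bL^2$.

\section{Discussion and conclusion}\label{S6}
With the full Green function, the Hartree theory of the interface differs from its local version \cite{Ha11} in three ways. The superfluid has a nonzero resistivity at every heat current. The first-type state ends at a calculable critical current, which confirms the conjectured instability. For real $\Gamma_0$ it ends in a continuous transition to a state with two condensates, and not in a jump to $\langle\psi\rangle=0$.

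The mechanism has known relatives. Superflow with a multicomponent order parameter can be unstable against textures \cite{BHM77}, and Eq.~\eqref{nl} has the form of the equation for a ferromagnet under spin-transfer torque \cite{BJZ98}. For a layer of uniform density, Eq.~\eqref{bessel} is replaced by $u''+2i\kappa u'+\Lambda u=0$ with $\kappa=jL/n_\mathrm{s}$. This is equivalent to the model of Krej\v{c}i\v{r}\'{\i}k, B\'{\i}la, and Znojil \cite{KBZ06}. It has $\Lambda_s=s^2\pi^2-\kappa^2$, so that $\kappa_c=\pi$.

The closeness of $\pi$ and $3.295$ suggests a rough estimate for helium. We write the threshold as $Q_c=\kappa_cg_0k_\mathrm{B}T_\lambda n_\mathrm{s}(L)/L$ and insert the renormalized density $n_\mathrm{s}=1/(32\pi u^*\xi)$. With the fixed-point coupling $u^*\approx0.036$ \cite{SD89} and the correlation length $\xi$ of Ref.~\cite{Ha11}, we get about $90\,$nW/cm$^2$ for $L=1\,$mm and $40\,$nW/cm$^2$ for $L=1\,$cm. This is the scale of the conjectured $Q_0$. It is only an order of magnitude, because it mixes Hartree and RG inputs, and because at threshold Eq.~\eqref{jtail} requires $bL^2\gg10^2$, which a millimeter cell does not satisfy.

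Three limitations should be stated. First, we have not solved the inner problem $|z|\lesssim\ell$. The existence of the first-type state and the damping of modes confined to the thin layers are assumed in the profiles and in Eq.~\eqref{drop}. The exclusion of that state beyond the interval \eqref{window} does not need these assumptions. Second, the bifurcation analysis is local, and it does not rule out other states far from this branch. Third, all results belong to the Hartree theory. In real helium the exponents will be modified, and the second condensate can at most mimic the dephasing caused by vortices. Measurements of the resistivity below $T_\lambda$, extending those of Day \emph{et al.}\ \cite{Day98}, could test whether a power-law tail survives.

\end{document}
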